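\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\def\R{\mathbb{R}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\Var{\mathrm{Var}}
\def\dd{\,\mathrm{d}}

\begin{document}

\title{Monotonicity of the Condorcet Paradox in Random Majority Tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When $n$ voters rank $m$ alternatives independently and uniformly at random, pairwise majority voting need not produce a Condorcet winner. In 1974, Kelly conjectured that the probability of a winner strictly decreases when an alternative is added, and also when two voters are added. We prove both conjectures for odd numbers of voters, for all $m\geq 3$. In this case the majority relation is a $W$-random tournament, and the probability of a winner is $m$ times a moment of the out-degree function of $W$. We establish two stronger facts about the law of this out-degree: it has a concave density, and it decreases in the convex order as the electorate grows. The conjectures for even electorates, where ties occur, are not treated here.
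\end{abstract}

\maketitle

\section{Introduction}

Majority voting is the simplest way to turn individual rankings into collective pairwise comparisons. Since Condorcet \cite{condorcet} it has been known that these comparisons can be cyclic, so that every alternative loses to some other alternative. The likelihood of this \emph{Condorcet paradox} is a classical question in social choice theory (see \cite{guilbaud,garman,niemi,may} and the monograph \cite{gehrlein}), and it is also closely tied to the analysis of Boolean functions \cite{kalai,odonnell}. The standard model for studying it is the following.

\begin{defn}[Impartial culture]
Each of $n$ voters independently chooses a uniformly random linear order on $m$ alternatives. An alternative is a \emph{Condorcet winner} if, for every other alternative, at least half of the voters prefer the former to the latter. We denote by $C(m,n)$ the probability that a Condorcet winner exists.
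\end{defn}

Numerical tables suggest that the paradox becomes more likely as the election gets larger. Kelly \cite{kelly} showed that $C(m,n)$ oscillates with the parity of $n$, and formulated the following two conjectures for $m\geq 3$:
\begin{align}
C(m,n)&>C(m+1,n), &&\text{for } n=3 \text{ and } n\geq 5, \tag{K1}\label{eq:K1}\\
C(m,n)&>C(m,n+2), &&\text{for } n=1 \text{ and } n\geq 3. \tag{K2}\label{eq:K2}
\end{align}
Fishburn, Gehrlein, and Maskin \cite{fgm} proved \eqref{eq:K1} for $n=3$, and for $m=3$ with $n$ odd. They proved \eqref{eq:K2} for $m\in\{3,4\}$ with $n$ odd, and for $m=3$ with $n$ even and large. For odd $n$, the case $m=3$ of \eqref{eq:K2} is also an instance of the monotonicity of the noise stability of majority \cite[Chapter 5]{odonnell}. More recently, Sauermann \cite{sauermann} showed that $C(m,2k-1)$ is asymptotic to a constant multiple of $m^{-(k-1)/k}$ as $m\to\infty$. This gives \eqref{eq:K2} for each odd $n$ once $m$ is sufficiently large in terms of $n$. To the best of our knowledge, both conjectures have remained open for general odd $n$.

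In this paper we settle them for all odd $n$. This is the case in which there are no ties and the majority relation is a tournament. It is a $W$-random tournament for an explicit tournamenton $W_n$, and $C(m,n)=m\,\E[D_n^{m-1}]$, where $D_n$ is the out-degree of a random point in $W_n$. Our results are as follows:
\begin{itemize}
\item {\it Shape of the out-degree distribution}: For every odd $n\geq3$, the density of $D_n$ is symmetric and strictly concave (Theorem \ref{thm:concave}).
\item {\it Dependence on the number of voters}: For every odd $n$, the variable $D_{n+2}$ is smaller than $D_n$ in the convex order (Theorem \ref{thm:convex}).
\item {\it Kelly's conjectures}: These two facts imply \eqref{eq:K1} and \eqref{eq:K2}, respectively, for odd $n$ (Theorem \ref{thm:kelly}).
\end{itemize}

We use the language of tournamentons and out-degree functions, as in the work of Chatterjee and Bhattacharya \cite{cb} on circular triads in $W$-random tournaments. In their forcing theorem, they determine the whole law of the out-degree function by integrating an identity for a two-point conditional density against powers of the out-degree. In their fluctuation theorem, regularity makes a first-order projection vanish, after which a kernel attached to pairs of vertices decides the answer. Our argument loosely resembles this, with pairs of voters in place of pairs of vertices. Exchangeability removes the first-order effect of two additional voters exactly, and the remaining two-voter kernel is tested against arbitrary functions of the out-degree. No theorem of \cite{cb} is needed. The additional ingredient is a decomposition of the latent space into orbits of exponential tilting, along which the sign of the kernel can be determined.

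\section{Out-Degrees in Majority Tournaments}

We describe the majority tournamenton in Section \ref{sec:prelim}, state the results in Section \ref{sec:results}, and work out some special cases in Section \ref{sec:examples}. Throughout, $n=2k+1$ is odd and $\bar t:=1-t$.

\subsection{Preliminaries}\label{sec:prelim}

Attach to the alternatives independent uniform points $U_1,\ldots,U_m\in[0,1]^n$, and let voter $i$ rank the alternatives by their $i$-th coordinates. This generates the impartial culture model. Hence the majority tournament is sampled from the following tournamenton on $[0,1]^n$.

\begin{defn}[Majority tournamenton]
For $x,x'\in[0,1]^n$, let $W_n(x,x')=1$ if $x_i>x_i'$ for at least $k+1$ indices $i$, and let $W_n(x,x')=0$ otherwise. The \emph{out-degree function} of $W_n$ is
\[
d_n(x):=\int_{[0,1]^n}W_n(x,x')\dd x'=\P_x(S\geq k+1).
\]
Here, under $\P_x$, the \emph{votes} $X_i\sim\mathrm{Ber}(x_i)$ are independent and $S=X_1+\cdots+X_n$. We write $D_n:=d_n(U_1)$.
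\end{defn}

Given $U_1$, the first alternative beats each of the others independently with probability $D_n$. Since there is at most one Condorcet winner, we obtain the well-known formula (compare \cite{sauermann})
\begin{equation}\label{eq:moment}
C(m,n)=m\,\E[D_n^{m-1}].
\end{equation}
Also, $d_n(\bar x_1,\ldots,\bar x_n)=1-d_n(x)$, so the law of $D_n$ is symmetric about $\frac12$.

\subsection{Distribution of the Out-Degree}\label{sec:results}

Our first result concerns a fixed electorate. It is proved in Section \ref{sec:concavepf}.

\begin{thm}\label{thm:concave}
For every odd $n\geq3$, the variable $D_n$ has a density $g_n$ which is strictly concave on $(0,1)$ and symmetric about $\frac12$.
\end{thm}

The second result compares consecutive odd electorates. It is proved in Section \ref{sec:convexpf}.

\begin{thm}\label{thm:convex}
For every odd $n\geq1$ and every continuous convex function $\Phi:[0,1]\to\R$,
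\[
\E[\Phi(D_{n+2})]\leq\E[\Phi(D_n)].
\]
The inequality is strict if $\Phi\in C^4[0,1]$ and $\Phi''>0$ on $(0,1)$.
\end{thm}

Together with \eqref{eq:moment}, these give Kelly's conjectures. The short deduction is in Section \ref{sec:kellypf}.

\begin{thm}\label{thm:kelly}
For every $m\geq3$, the following hold:
\begin{enumerate}
\item[$(1)$] $C(m,n)>C(m+1,n)$, for every odd $n\geq3$.
\item[$(2)$] $C(m,n)>C(m,n+2)$, for every odd $n\geq1$.
\end{enumerate}
\end{thm}

\begin{remark}
When $n$ is even, ties allow several Condorcet winners at once, and $C(m,n)$ is no longer given by a single moment as in \eqref{eq:moment}. Our method does not apply there, and we make no claim about \eqref{eq:K1} or \eqref{eq:K2} for even $n$.
\end{remark}

\subsection{Examples}\label{sec:examples}

\begin{example}[Three alternatives]
Taking $\Phi(t)=t^2$ in Lemma \ref{lem:kernel} below, and integrating out the two new voters, gives
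\[
C(3,n)-C(3,n+2)=\frac16\int_{[0,1]^n}\bigl(\P_x(S=k+1)-\P_x(S=k)\bigr)^2\dd x.
\]
The integral equals $\frac13$ for $n=1$ and $\frac1{12}$ for $n=3$. This reproduces the classical values $C(3,3)=\frac{17}{18}$ and $C(3,5)=\frac{67}{72}$.
\end{example}

\begin{example}[Large electorates]
Let $\mathcal N$ be the standard normal distribution function and $Z\sim N(0,1)$. By the central limit theorem, $D_n$ converges in law to $\mathcal N(Z/\sqrt2)$. Thus Theorem \ref{thm:kelly} shows that the limiting probabilities of \cite{guilbaud,niemi} are lower bounds for every finite odd electorate:
\[
C(m,n)>m\,\E\bigl[\mathcal N(Z/\sqrt2)^{m-1}\bigr],\qquad\text{for all } m\geq3 \text{ and all odd } n.
\]
\end{example}

\section{Proof of Theorem \ref{thm:concave}}\label{sec:concavepf}

\subsection{Preparations}

For $x\in(0,1)^n$, put $q_i:=x_i\bar x_i$ and consider the flow
\[
\frac{\mathrm dx_i}{\mathrm d\theta}=q_i,\qquad 1\leq i\leq n.
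\]
It adds $\theta$ to each of the log-odds $\log(x_i/\bar x_i)$, so it is the usual exponential tilting of the votes. A dot will denote the derivative along this flow. Let
\[
\pi_i:=\frac{\partial d_n}{\partial x_i}=\P_x(S-X_i=k)
\]
be the probability that voter $i$ is pivotal, and define
\begin{equation}\label{eq:defs}
M:=\sum_{i=1}^nx_i-k,\qquad \varpi:=\prod_{i=1}^nq_i,\qquad Y:=\dot d_n=\sum_{i=1}^nq_i\pi_i>0.
\end{equation}
We write $\langle\cdot\rangle$ for the average over the voters with weights $q_i\pi_i/Y$, and set $\xi:=\langle x_i\rangle$ and $\sigma^2:=\langle x_i^2\rangle-\xi^2$.

\begin{lem}\label{lem:tilt}
The following hold:
\begin{enumerate}
\item[$(1)$] If $P$ is the probability that exactly $j$ voters in a set $I$ vote $1$, where $0\le j\le|I|$, then $\dot P/P=j-\sum_{i\in I}x_i$.
\item[$(2)$] $\dot\varpi/\varpi=1-2M$, \ $\dot Y/Y=1-\xi-M$, \ and \ $\dot\xi=\langle q_i\rangle-\sigma^2$.
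\item[$(3)$] If $x$ is uniform on $(0,1)^n$, then, conditionally on its orbit, the parameter $\theta\in\R$ has density proportional to $\varpi$.
\end{enumerate}
\end{lem}

\begin{proof}
For $J\subseteq I$, the product $\prod_{i\in J}x_i\prod_{i\in I\setminus J}\bar x_i$ has logarithmic derivative $|J|-\sum_{i\in I}x_i$. This gives (1). Next, $\dot q_i/q_i=1-2x_i$, which gives the formula for $\varpi$. By (1), the logarithmic derivative of $q_i\pi_i$ is $1-x_i-M$, and the other two formulas in (2) follow. For (3), note that in log-odds coordinates the uniform measure has density $\varpi$ and the orbits are parallel lines.
\end{proof}

\subsection{Concavity on a Single Orbit}

Along an orbit, $d_n$ increases strictly from $0$ to $1$. By Lemma \ref{lem:tilt} (3), the conditional density $g$ of $D_n$ on this orbit satisfies $g(d_n)=c\,\varpi/Y$ for a constant $c>0$. By Lemma \ref{lem:tilt} (2), the logarithmic derivative of $\varpi/Y$ is $-\rho$, where $\rho:=M-\xi$. Hence $g'(d_n)=-g(d_n)\rho/Y$, and differentiating again gives
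\begin{equation}\label{eq:g2}
g''(d_n)=-\frac{g(d_n)}{Y^2}\bigl(\dot\rho+\rho(2\xi-1)\bigr).
\end{equation}
Put $M_i:=M-x_i$, so that $\rho=\langle M_i\rangle$. Then
\[
\dot\rho=\Bigl\langle\sum_{j\neq i}q_j\Bigr\rangle+\sigma^2\qquad\text{and}\qquad \rho(2\xi-1)=\bigl\langle M_i(2x_i-1)\bigr\rangle+2\sigma^2.
\]

For $i\neq j$, let $a_{ij}:=\P_x(S-X_i-X_j=k-1)$ and $b_{ij}:=\P_x(S-X_i-X_j=k)$, so that $\pi_i=x_ja_{ij}+\bar x_jb_{ij}$. On the event $\{S-X_i=k\}$ we have $M_i=\sum_{j\neq i}(x_j-X_j)$. Therefore,
\[
M_i\pi_i=\sum_{j\neq i}(x_j\pi_i-x_ja_{ij})=\sum_{j\neq i}q_j(b_{ij}-a_{ij}).
\]
Combining the last two displays, and grouping the terms $(i,j)$ and $(j,i)$, we get
\begin{align*}
Y\bigl(\dot\rho+\rho(2\xi-1)\bigr)
&=3Y\sigma^2+\sum_{i\neq j}q_iq_j\bigl(\pi_i+(2x_i-1)(b_{ij}-a_{ij})\bigr)\\
&=3Y\sigma^2+\sum_{i<j}q_iq_j\bigl((\bar x_i+\bar x_j)a_{ij}+(x_i+x_j)b_{ij}\bigr).
\end{align*}
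This is positive for $n\geq3$, so $g$ is strictly concave by \eqref{eq:g2}. A concave probability density on $(0,1)$ is bounded by $2$. Hence the average of these densities over the orbits is finite and strictly concave, and it is a density of $D_n$. Symmetry was noted in Section \ref{sec:prelim}. \hfill$\Box$

\section{Proof of Theorem \ref{thm:convex}}\label{sec:convexpf}

A continuous convex function is the uniform limit of its Bernstein polynomials, which are convex. So we may assume that $\Phi\in C^4[0,1]$. Put $\psi:=\Phi''\geq0$ and
\[
\Delta:=\E[\Phi(D_n)]-\E[\Phi(D_{n+2})].
\]
Let $(x,u,v)$ be uniform on $(0,1)^{n+2}$. We call the voters with parameters $x_1,\ldots,x_n$ \emph{old}, and those with parameters $u,v$ \emph{new}. Define
\begin{gather*}
a:=\P_x(S=k),\qquad b:=\P_x(S=k+1),\qquad A:=uva,\qquad B:=\bar u\bar vb,\\
p:=va+\bar vb,\qquad \Pi:=p\,(ua+\bar ub).
\end{gather*}
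Writing $d:=d_n(x)$ and $d^+:=d_{n+2}(x,u,v)$, we have $d^+=d+A-B$.

The proof has three steps. In Section \ref{sec:step1} we express $\Delta$ through a two-voter kernel acting on $\psi$, $\psi'$ and $\psi''$. In Section \ref{sec:step2} we remove the derivatives by integrating by parts along orbits. In Section \ref{sec:step3} we show that the resulting coefficient of $\psi$ is positive.

\subsection{Removing the First-Order Term}\label{sec:step1}

For $A,B\geq0$, define
\[
\Gamma(A,B):=\tfrac16\min\{A,B\}^2\bigl(3\max\{A,B\}-\min\{A,B\}\bigr).
\]
This function is homogeneous of degree $3$. Its two polynomial branches differ by $\frac16(B-A)^3$, so it is of class $C^2$.

\begin{lem}\label{lem:kernel}
Let $F:=\Gamma(A,B)\,p\,\Pi^2/(ab)^2$ and $\nu:=(b-a)/\Pi$. Then
\begin{equation}\label{eq:kernel}
\Delta=\E\Bigl[F\,\bigl(20\nu^2\psi(d^+)-10\nu\psi'(d^+)+\psi''(d^+)\bigr)\Bigr],
\end{equation}
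and the integrand is bounded.
\end{lem}

\begin{proof}
Consider the $n+1$ voters with parameters $x_1,\ldots,x_n,v$. They tie with probability $p$, and a strict majority of them votes $1$ with probability $d^-:=d-\bar vb$. Both $p$ and $d^-$ are symmetric functions of these $n+1$ parameters. Given a tie, the last voter votes $0$ with probability $r:=\bar vb/p$. The corresponding conditional probabilities for all $n+1$ voters sum to $(n+1)/2$. By exchangeability,
\begin{equation}\label{eq:null}
\E\bigl[(r-\tfrac12)f(d^-,p)\bigr]=0,\qquad\text{for every bounded measurable } f.
\end{equation}
Now $d=d^-+pr$ and $d^+=d^-+pu$. By Taylor's formula,
\[
\Phi(d)-\int_0^1\Phi(d^+)\dd u=p\,\Phi'(d^-)(r-\tfrac12)+p^2\int_0^1\psi(d^-+pu)\Bigl((r-u)_+-\frac{\bar u^2}{2}\Bigr)\dd u.
\]
Let $K(u,r):=\Gamma(u\bar r,\bar ur)$, which is the classical Green's function of a clamped beam. Both $K$ and $\partial_rK$ vanish at $r=0$ and $r=1$, and direct differentiation gives
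\[
\partial_r^2K(u,r)=(r-u)_+-\frac{\bar u^2}{2}-\bar u^2(1+2u)(r-\tfrac12).
\]
By \eqref{eq:null}, the terms with a factor $r-\frac12$ have mean zero. Hence
\[
\Delta=\E\bigl[p^2\psi(d^+)\,\partial_r^2K(u,r)\bigr].
\]

Fix $x$ and $u$. The map $v\mapsto r$ is a decreasing bijection of $[0,1]$, and $\partial_r=-\frac{p^2}{ab}\partial_v$. Changing variables and integrating by parts twice in $r$,
\[
\int_0^1p^2\psi(d^+)\,\partial_r^2K\dd v=\frac1{ab}\int_0^1p^4\psi(d^+)\,\partial_r^2K\dd r=\int_0^1\frac{K}{p^2}\,\partial_r^2\bigl(p^4\psi(d^+)\bigr)\dd v.
\]
Since $\partial_vp=a-b$ and $\partial_vd^+=ua+\bar ub$, we have
\[
\partial_r^2\bigl(p^4\psi(d^+)\bigr)=\frac{p^6}{(ab)^2}\Bigl(20(a-b)^2\psi(d^+)+10(a-b)\Pi\,\psi'(d^+)+\Pi^2\psi''(d^+)\Bigr).
\]
Finally, $\bar r=va/p$ gives $K(u,r)=\Gamma(A,B)/p^3$, and \eqref{eq:kernel} follows. For boundedness, note that $\Gamma(A,B)\leq A^2B^2/\max\{A,B\}$ and $p=A/u+B/\bar u\leq\max\{A,B\}/(u\bar u)$. Thus $\Gamma(A,B)\,p/(ab)^2\leq1$.
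\end{proof}

\subsection{Integration Along Orbits}\label{sec:step2}

We now tilt all $n+2$ voters simultaneously. For the rest of Section \ref{sec:convexpf}, the symbols $M,\varpi,Y,\xi$ refer to this enlarged electorate. In particular,
\[
M=\sum_{i=1}^nx_i+u+v-(k+1)\qquad\text{and}\qquad Y=\dot d^+.
\]
Lemma \ref{lem:tilt} (1) gives
\begin{equation}\label{eq:logder}
\begin{gathered}
\frac{\dot a}{a}=u+v-1-M,\qquad\frac{\dot b}{b}=u+v-M,\qquad\frac{\dot p}{p}=u-M,\\
\frac{\dot\Pi}{\Pi}=u+v-2M,\qquad\frac{\dot A}{A}=1-M,\qquad\frac{\dot B}{B}=-M.
\end{gathered}
\end{equation}
Define
\[
\kappa:=\frac{A\,\partial_A\Gamma}{\Gamma}-1=
\begin{cases}
\dfrac{B}{3A-B}\in(0,\tfrac12]&\text{if }B\leq A,\\[2ex]
1-\dfrac{A}{3B-A}\in(\tfrac12,1)&\text{if }B>A.
\end{cases}
\]
By \eqref{eq:logder}, $\dot\kappa=-\kappa(1+\kappa)$ in the first case and $\dot\kappa=-\bar\kappa(1+\bar\kappa)$ in the second. Hence
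\begin{equation}\label{eq:kappa}
\kappa^2+\kappa+\dot\kappa=2(2\kappa-1)_+.
\end{equation}
Finally, set
\begin{equation}\label{eq:vars}
y:=\frac ba,\qquad z:=y-1,\qquad w:=\frac{aY}{\Pi},\qquad\varepsilon:=M-zw,\qquad\varphi:=\kappa+\bar u+2\bar v+\xi.
\end{equation}
Note that $0\leq\varphi\leq5$ and $\nu Y=zw$. Also, $\dot z=y$ and $\dot w=-\xi w$, by \eqref{eq:logder} and Lemma \ref{lem:tilt} (2).

\begin{lem}\label{lem:orbit}
On every orbit,
\[
\int_\R\varpi F\bigl(20\nu^2\psi(d^+)-10\nu\psi'(d^+)+\psi''(d^+)\bigr)\dd\theta=\int_\R\frac{\varpi F}{Y^2}\,R\,\psi(d^+)\dd\theta,
\]
where
\begin{equation}\label{eq:R}
R:=5w+zw\varphi+(5\varepsilon-\varphi)(4\varepsilon-\varphi+1-\xi)-5\dot\varepsilon+\dot\varphi.
\end{equation}
\end{lem}

\begin{proof}
By homogeneity and \eqref{eq:logder}, the logarithmic derivative of $\Gamma(A,B)$ is $1+\kappa-3M$. It follows that $\dot F/F=\kappa+\bar u+2\bar v-4M$. Put $f_1:=\varpi F/Y$ and $f_2:=\varpi F/Y^2$. By Lemma \ref{lem:tilt} (2),
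\begin{equation}\label{eq:f12}
\dot f_1/f_1=\varphi-5M\qquad\text{and}\qquad\dot f_2/f_2=\varphi+\xi-1-4M.
\end{equation}
We have $M\to k+2$ as $\theta\to\infty$, and $M\to-(k+1)$ as $\theta\to-\infty$. So $f_1$ and $f_2$ decay exponentially in both directions. The logarithmic derivative $y/z-\xi$ of $|zw|$ tends to zero in both directions, so $zw$ grows subexponentially. Hence there are no boundary terms in the integrations by parts below.

Since $\dot d^+=Y$, the integral on the left-hand side of the lemma equals
\[
\int_\R\bigl(20f_2(zw)^2\psi(d^+)+f_1H\psi'(d^+)\bigr)\dd\theta,\qquad\text{where } H:=5M-\varphi-10zw.
\]
A second integration by parts turns this into $\int_\R f_2R\,\psi(d^+)\dd\theta$, with
\[
R=20(zw)^2+(4M-\varphi+1-\xi)H-\dot H.
\]
Now substitute $M=\varepsilon+zw$ and $H=5\varepsilon-\varphi-5zw$, and use that the derivative of $zw$ is $yw-zw\xi$. This gives \eqref{eq:R}.
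\end{proof}

By Lemmas \ref{lem:tilt} (3), \ref{lem:kernel} and \ref{lem:orbit}, both assertions of Theorem \ref{thm:convex} follow from the next proposition.

\begin{proposition}\label{prop:R}
$R>0$ at every point of $(0,1)^{n+2}$.
\end{proposition}

\subsection{Proof of Proposition \ref{prop:R}}\label{sec:step3}

Replacing every parameter $x_i,u,v$ by its complement reverses the flow, and acts by
\[
(y,\,w,\,zw,\,\varepsilon,\,\varphi,\,\xi)\longmapsto(1/y,\,yw,\,-zw,\,1-\varepsilon,\,5-\varphi,\,1-\xi).
\]
Thus $\dot\varepsilon$ and $\dot\varphi$ are unchanged, and so is $R$. We may therefore assume that $y\geq1$, that is, $z\geq0$.

\subsubsection{Separating the Old and the New Voters}

For $1\le i\le n$, define
\[
\gamma_i:=\P_x(X_i=1\mid S=k+1)-\P_x(X_i=1\mid S=k),
\]
and put $G:=\sum_{i=1}^n\gamma_ix_i$ and $V:=\dot d/b$. By Lemma \ref{lem:gamma} in Appendix \ref{sec:app}, the $\gamma_i$ form a probability vector which is constant along orbits, and
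\begin{equation}\label{eq:old}
M=zV+u+v-G,\qquad V\geq\sum_{i=1}^n\gamma_i\,\omega(x_i),\qquad\text{where }\omega(t):=\max\{\bar t,\,t/y\}.
\end{equation}
For the new voters, define
\[
s:=\bar u+\bar v,\qquad\eta:=\frac{ab}{\Pi},\qquad h:=\frac{aA}{\Pi},\qquad\tau:=\frac{aB}{\Pi},\qquad\delta:=h-\tau.
\]
Expanding the product that defines $\Pi$ gives $\Pi=ab+(a-b)(A-B)$ and $\Pi\geq\bar u\bar vb^2$. Also, $u+v-1=uv-\bar u\bar v$. Consequently,
\begin{equation}\label{eq:new}
\eta=1+z\delta,\qquad y\tau\leq1,\qquad\eta(u+v-1)=yh-\tau.
\end{equation}
By \eqref{eq:logder}, we also have $\dot\eta=(1-s)\eta$, $\dot h=0$ and $\dot\tau=-\tau$.

Differentiating $d^+=d+A-B$ gives $Y=bV+(1-M)A+MB$, so $w=\eta V+h-\delta M$. Using \eqref{eq:old} and \eqref{eq:new},
\begin{equation}\label{eq:weps}
w=V+h-\delta(u+v-G),\qquad\varepsilon=\eta(1-G)+\delta=\sum_{i=1}^n\gamma_i(\eta\bar x_i+\delta).
\end{equation}
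Hence $\dot\varepsilon=(1-s)(\varepsilon-\delta)+\tau-\eta\dot G$, and therefore
\[
w-\dot\varepsilon=V+\delta G+\eta\dot G-(1-s)\varepsilon.
\]
Moreover, $zw=M-\varepsilon=2-s-\varepsilon+zV-G$. Substituting these two identities in \eqref{eq:R}, we get $R=R_1+R_2$, where
\begin{align*}
R_1&:=(5+z\varphi)V+5\delta G+5\eta\dot G-\varphi G,\\
R_2&:=20\varepsilon^2-5\varepsilon(2\varphi+\xi-s)+\varphi(\varphi+\xi-s)+\varphi+\dot\varphi.
\end{align*}

\subsubsection{A Lower Bound for $R_1$}

Since $\dot G=\sum_i\gamma_ix_i\bar x_i$ and $z\geq0$, the bound on $V$ in \eqref{eq:old} gives
\begin{equation}\label{eq:R1}
R_1\geq\sum_{i=1}^n\gamma_i\bigl(\ell(x_i)+5\bar x_i^2+5\eta x_i\bar x_i+5\delta x_i\bigr),
\end{equation}
where $\ell(t):=5(\omega(t)-\bar t^{\,2})+(z\omega(t)-t)\varphi$.

\begin{lem}\label{lem:ell}
For every $t\in[0,1]$, we have $\ell(t)\geq-\frac12(\varphi-\frac52)_+$. Moreover, $\ell(t)\geq0$ if $t\geq\varphi/5$.
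\end{lem}

\begin{proof}
Let $m_0\leq m_1$ be the numbers $t$ and $\omega(t)$ in increasing order. Since $\omega(t)\geq\bar t$, we have $m_1\geq\frac12$ and $\omega(t)-\bar t^{\,2}\geq t\,\omega(t)=m_0m_1$. Since $z\geq0$ and $y\omega(t)\geq t$, we have $z\omega(t)-t\geq-m_0$. Thus
\[
\ell(t)\geq m_0(5m_1-\varphi).
\]
This is non-negative if $5m_1\geq\varphi$, and in particular if $5t\geq\varphi$. Otherwise it is at least $m_1(5m_1-\varphi)$. Because $\varphi\leq5$, the last expression is increasing in $m_1\geq\frac12$, so it is at least $\frac12(\frac52-\varphi)$.
\end{proof}

\subsubsection{A Lower Bound for $R_2$}

Put $T:=\bar u+3\bar v+3\xi$. By the definition of $\varphi$,
\[
2\varphi+\xi-s=2\kappa+T,\qquad\varphi(\varphi+\xi-s)=\kappa^2+\kappa T+(\bar u+2\bar v+\xi)(\bar v+2\xi).
\]
Lemma \ref{lem:tilt} (2) gives $\xi+\dot\xi\geq\xi-\sigma^2\geq\xi^2$. Hence
\[
\varphi+\dot\varphi\geq\kappa+\dot\kappa+\bar u^2+2\bar v^2+\xi^2.
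\]
Completing the square in $\varepsilon$ and using \eqref{eq:kappa}, we obtain
\begin{equation}\label{eq:R2}
R_2\geq20\Bigl(\varepsilon-\frac T8\Bigr)^2-10\kappa\varepsilon+\kappa T+2(2\kappa-1)_++\frac{Q}{16},
\end{equation}
where
\begin{align*}
Q&:=16\bigl((\bar u+2\bar v+\xi)(\bar v+2\xi)+\bar u^2+2\bar v^2+\xi^2\bigr)-5T^2\\
&\phantom{:}=7(\bar u-\bar v)^2+4\bar u^2+2\bar u\xi+(12\bar v^2-10\bar v\xi+3\xi^2)>0.
\end{align*}
We will also use that
\begin{equation}\label{eq:T}
0\leq\varphi-\kappa\leq\min\{T,4\}.
\end{equation}

\subsubsection{Completing the Proof}

We consider the following two cases.

\begin{itemize}
\item {\it $B\leq A$}: Here $\delta\geq0$, $\eta\geq1$ and $\kappa\leq\frac12$. Since $y\geq1$, we have $\bar u\bar v\leq uv$, that is, $s\leq1$. Hence $\varphi\leq\frac72$. Next, $\kappa=\tau/(3h-\tau)$ gives $3\kappa\delta=\tau(1-2\kappa)$. Together with $y\tau\leq1$, this shows that $\kappa(1+y\delta)\leq\frac13(1+\kappa)$. Therefore, for $t\in[0,1]$,
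\[
10\kappa(\eta\bar t+\delta)=10\kappa(1+y\delta)\bar t+10\kappa\delta t\leq\tfrac{10}{3}(1+\kappa)\bar t+5\delta t.
\]
Also, $5\bar t^{\,2}+5\eta t\bar t\geq5\bar t$. Dropping the square in \eqref{eq:R2}, and using \eqref{eq:weps} and \eqref{eq:R1}, we get
\[
R>\sum_{i=1}^n\gamma_i\Bigl(\ell(x_i)+\tfrac53(1-2\kappa)\bar x_i+\kappa T\Bigr).
\]
If $\ell(x_i)\geq0$, the $i$-th bracket is non-negative. If $\ell(x_i)<0$, then Lemma \ref{lem:ell} gives $\varphi>\frac52$, $x_i<\frac7{10}$ and $\ell(x_i)\geq-\frac12$. In this case $T>2$ by \eqref{eq:T}, and the bracket is at least $-\frac12+\frac12(1-2\kappa)+2\kappa=\kappa>0$. Hence $R>0$.

\item {\it $B>A$}: Here $\delta<0$, $\eta\leq1$ and $c:=2\kappa-1\in(0,1)$. By \eqref{eq:weps}, \eqref{eq:R1} and Lemma \ref{lem:ell},
\[
R_1-5\varepsilon\geq\sum_{i=1}^n\gamma_i\bigl(\ell(x_i)+5(1-\eta)\bar x_i^2-5\delta\bar x_i\bigr)\geq-\tfrac12(\varphi-\tfrac52)_+.
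\]
In \eqref{eq:R2}, apply the inequality $20t^2\geq5ct-\frac5{16}c^2$ with $t=\varepsilon-T/8$. By \eqref{eq:T},
\begin{align*}
R_2+5\varepsilon&>\Bigl(\frac12-\frac c8\Bigr)T+2c-\frac5{16}c^2\\
&\geq\frac12(\varphi-\kappa)-\frac c2+2c-\frac5{16}c^2\geq\frac12(\varphi-\kappa).
\end{align*}
Since $\varphi-\kappa\geq(\varphi-\frac52)_+$, adding the two estimates gives $R>0$.
\end{itemize}
This completes the proof of Proposition \ref{prop:R}, and hence of Theorem \ref{thm:convex}. \hfill$\Box$

\section{Proof of Theorem \ref{thm:kelly}}\label{sec:kellypf}

For (1), put $P(t):=t^m\bar t-\bar t^{\,m}t$. This polynomial vanishes at $\frac12$ and at $1$, and is positive in between. By Theorem \ref{thm:concave}, the density $g_n$ is bounded, symmetric, and strictly decreasing on $[\frac12,1)$. Hence, by \eqref{eq:moment},
\begin{align*}
C(m,n)-C(m+1,n)&=\int_0^1\bigl(mt^{m-1}-(m+1)t^m\bigr)g_n(t)\dd t\\
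&=\int_{1/2}^1P'(t)g_n(t)\dd t=-\int_{(1/2,1)}P(t)\dd g_n(t)>0.
\end{align*}
For (2), apply Theorem \ref{thm:convex} to $\Phi(t)=mt^{m-1}$, whose second derivative is positive on $(0,1)$ for $m\geq3$. \hfill$\Box$

\begin{thebibliography}{99}
\small

\bibitem{cb} S. Chatterjee and B. B. Bhattacharya. Transitivity in inhomogeneous random tournaments. arXiv:2606.02340, 2026.

\bibitem{condorcet} Marquis de Condorcet. \emph{Essai sur l'application de l'analyse \`a la probabilit\'e des d\'ecisions rendues \`a la pluralit\'e des voix}. Imprimerie Royale, Paris, 1785.

\bibitem{fgm} P. C. Fishburn, W. V. Gehrlein, and E. Maskin. Condorcet proportions and Kelly's conjectures. \emph{Discrete Applied Mathematics}, 1:229--252, 1979.

\bibitem{garman} M. B. Garman and M. I. Kamien. The paradox of voting: probability calculations. \emph{Behavioral Science}, 13:306--316, 1968.

\bibitem{gehrlein} W. V. Gehrlein. \emph{Condorcet's Paradox}. Springer, 2006.

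\bibitem{guilbaud} G.-Th. Guilbaud. Les th\'eories de l'int\'er\^et g\'en\'eral et le probl\`eme logique de l'agr\'egation. \emph{\'Economie Appliqu\'ee}, 5:501--584, 1952.

\bibitem{hlp} G. H. Hardy, J. E. Littlewood, and G. P\'olya. \emph{Inequalities}. Cambridge University Press, second edition, 1952.

\bibitem{kalai} G. Kalai. A Fourier-theoretic perspective on the Condorcet paradox and Arrow's theorem. \emph{Advances in Applied Mathematics}, 29:412--426, 2002.

\bibitem{kelly} J. S. Kelly. Voting anomalies, the number of voters, and the number of alternatives. \emph{Econometrica}, 42:239--251, 1974.

\bibitem{may} R. M. May. Some mathematical remarks on the paradox of voting. \emph{Behavioral Science}, 16:143--151, 1971.

\bibitem{niemi} R. G. Niemi and H. F. Weisberg. A mathematical solution for the probability of the paradox of voting. \emph{Behavioral Science}, 13:317--323, 1968.

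\bibitem{odonnell} R. O'Donnell. \emph{Analysis of Boolean Functions}. Cambridge University Press, 2014.

\bibitem{sauermann} L. Sauermann. On the probability of a Condorcet winner among a large number of alternatives. arXiv:2203.13713, 2022.

\end{thebibliography}

\appendix

\section{Properties of Conditioned Votes}\label{sec:app}

Here we prove the facts about the old voters that were used in Section \ref{sec:step3}. As in Section \ref{sec:convexpf}, let $a=\P_x(S=k)$, $b=\P_x(S=k+1)$, $y=b/a$ and $V=\dot d_n/b$, and let $\gamma_i$ and $G$ be as defined there.

\begin{lem}\label{lem:gamma}
For $x\in(0,1)^n$, the following hold:
\begin{enumerate}
\item[$(1)$] The numbers $\gamma_i$ are non-negative, sum to $1$, and are constant along orbits.
\item[$(2)$] $V\geq\sum_{i=1}^n\gamma_i\max\{\bar x_i,\,x_i/y\}$.
\item[$(3)$] $\sum_{i=1}^nx_i-(k+1)=(y-1)V-G$.
\end{enumerate}
\end{lem}

\begin{proof}
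Define
\[
\alpha_i:=\P_x(X_i=1\mid S=k+1)=\frac{x_i\pi_i}{b},\qquad\beta_i:=\P_x(X_i=0\mid S=k)=\frac{\bar x_i\pi_i}{a},
\]
so that $\gamma_i=\alpha_i+\beta_i-1$. By Lemma \ref{lem:tilt} (1), both are constant along orbits. Since $\sum_i\alpha_i=\sum_i\beta_i=k+1$, we have $\sum_i\gamma_i=1$. With $r_j:=\P_x(S-X_i=j)$, a direct calculation gives
\[
ab\,\gamma_i=x_i\bar x_i(r_k^2-r_{k-1}r_{k+1}).
\]
This is non-negative, because the law of a sum of independent Bernoulli variables is log-concave (by Newton's inequalities \cite[Theorem 51]{hlp}). This proves (1).

Next, $V=\sum_ix_i\bar x_i\pi_i/b$, and the $i$-th summand equals both $\alpha_i\bar x_i$ and $\beta_ix_i/y$. As $\gamma_i\leq\min\{\alpha_i,\beta_i\}$, this gives (2). Finally,
\[
(y-1)V-G=\sum_{i=1}^n(\beta_ix_i-\alpha_i\bar x_i-\gamma_ix_i)=\sum_{i=1}^n(x_i-\alpha_i),
\]
which is (3).
\end{proof}

\end{document}
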